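\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Weak submersions and cohomology of Hilbert manifolds]{Weak submersions and a short proof of the Kreck--Tene description of cohomology for Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kreck and Tene showed that cobordism classes of proper oriented Fredholm maps from Hilbert stratifolds to a Hilbert manifold form a multiplicative cohomology theory, and that this theory is singular cohomology. We give a simpler proof, for integral and for mod 2 coefficients. The starting point is that a map whose differentials have dense image is transversal to every Fredholm map, and that two homotopic submersions are joined by an explicit path of such maps. This gives homotopy invariance at once. The Mayer--Vietoris sequence then follows by gluing alone, and the isomorphism with singular cohomology is obtained by counting intersection points.
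\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In Quillen's approach to cobordism \cite{Q}, a cohomology class of a manifold $M$ is a proper map to $M$, and a Gysin map is a composition. Kreck \cite{K} obtained ordinary cohomology in the same way by allowing the source to be a stratifold. Kreck and Tene \cite{KT} carried this over to Hilbert manifolds, where Poincar\'e duality is not available to define Gysin maps. They introduced groups $SH^k(M)$ and $SH^k(M;\Z/2)$ of cobordism classes of {\bf singular Hilbert stratifolds} in $M$. The purpose of this paper is to give a simpler proof of their two main theorems. We state the second one with an explicit isomorphism.

\begin{thm}\label{thm1}
The groups $SH^k(M)$ are contravariant homotopy functors of the Hilbert manifold $M$. The coboundary operator $d$ is natural, and the Mayer--Vietoris sequence of any two open subsets is exact. Composition with a proper oriented Fredholm map $f:M\to N$ of index $r$ gives a homomorphism
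$$f_!:SH^k(M)\to SH^{k-r}(N).$$
The same is true for $SH^k(M;\Z/2)$, where $f$ need not be oriented.
\end{thm}

\begin{thm}\label{thm2}
Counting intersections with singular cubes defines natural isomorphisms
$$\Psi:SH^k(M)\to H^k(M;\Z)\qquad\text{and}\qquad \Psi:SH^k(M;\Z/2)\to H^k(M;\Z/2).$$
They commute with $d$ and preserve exterior products, cup products and units.
\end{thm}

The central difficulty is the construction of induced maps. Cocycles can be pulled back along submersions, and every homotopy class contains a submersion. But, as Kreck and Tene point out, one still has to compare two homotopic submersions. They go around this question by proving that vector bundle projections induce isomorphisms. For that they use the Eells--Elworthy filtration by thickened finite dimensional manifolds, a special case of the Mayer--Vietoris sequence adapted from \cite{K}, and a telescope. General induced maps then require tubular neighbourhoods, their uniqueness, and a separate note on functoriality. The comparison with singular cohomology uses a Hilbert manifold model of $K(\Z,k)$ and a second telescope.

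We answer the question directly. A Fredholm operator has finite dimensional cokernel, so a map is transversal to all cocycles as soon as its differentials have {\bf dense} image. Two homotopic submersions can be joined through such maps by an explicit formula (Proposition \ref{trans}). With homotopy invariance available from the start, the Mayer--Vietoris sequence can be proved without ever cutting a stratifold. The map $\Psi$ is multiplicative already on cochains, and it is an isomorphism by the usual induction over convex sets. Of the tools in the previous paragraph only one telescope remains. The one deep input which we keep is the classical theorem that a Hilbert manifold $M$ is diffeomorphic to an open subset of Hilbert space $H$ and to $M\times H$; it is used in \cite{KT} as well. From \cite{KT} itself we take only definitions. We do not discuss the relative groups or the applications given there.

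Several ingredients come from elsewhere. The splitting into even and odd coordinates in Proposition \ref{trans} is the familiar device for proving uniqueness of classifying maps \cite[\S5]{MS}, applied to adjoints. That a dense subspace maps onto a finite dimensional cokernel is a routine step in Fredholm theory. Quinn \cite{Qn} proved, by a different method, that maps transversal to a proper Fredholm map are dense, and \"Ozel \cite{O} applied this to pull backs in the cobordism groups of \cite{BO}; we do not need these results. The thickening which defines $d$ is due to Dold \cite{Do} and the telescope to Milnor \cite{Mi}, and both occur in \cite{KT}. The cone argument for the coefficients is Kreck's \cite{K}, and the induction over convex sets follows Bredon's proof of the de Rham theorem \cite{Br}. In finite dimensions, intersection numbers are a well known link between geometric and ordinary cochains; see Goresky \cite{G} and Friedman, Medina-Mardones and Sinha \cite{FMS1,FMS2}. In particular Lemma \ref{cubes} is an analogue for Fredholm maps of \cite[Corollary 2]{FMS2}.

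\section{Hilbert Manifolds and Transversality}

\subsection{Standard facts}

~

Let $H=\ell^2$. A Hilbert manifold is a smooth, Hausdorff, second countable manifold modelled on $H$. It need not be connected. A smooth map is {\bf Fredholm} if its differentials have finite dimensional kernel and cokernel, and its index at a point is $\dim\ker-\dim\coker$. We use the following results.

\begin{enumerate}
\item Hilbert manifolds have smooth partitions of unity \cite{L}. Hence a continuous map to an open subset of $H$ is homotopic to a smooth one, and homotopic smooth maps are smoothly homotopic.
\item The regular values of a Fredholm map between Hilbert manifolds form a residual, and so dense, subset of the target (Sard--Smale \cite{S}).
\item A Hilbert manifold $M$ is diffeomorphic to an open subset of $H$ \cite[Theorem 1A]{EE}. It is also diffeomorphic to $M\times H$, since homotopy equivalent Hilbert manifolds are diffeomorphic \cite{BK,Mo,EE}.
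\end{enumerate}

We write $\pi:M\times\R\to M$ for the projection and $t$ for the second coordinate.

\begin{lem}\label{slices}
Let $\Omega\subseteq M\times\R$ be an open set which meets each line $\{m\}\times\R$ in an interval or not at all. Then $\pi:\Omega\to\pi(\Omega)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
There are constant local sections, and a partition of unity combines them to a global one. Deform $\Omega$ onto its image along the lines.
\end{proof}

\subsection{Weak submersions}

~

\begin{defn}
A smooth map between Hilbert manifolds is a {\bf weak submersion} if its differential at every point has dense image.
\end{defn}

\begin{lem}\label{weak}
Let $g:Y\to N$ be Fredholm, let $f:M\to N$ be transversal to $g$, and let $w$ be a weak submersion with target $M$. Then $fw$ is transversal to $g$.
\end{lem}

\begin{proof}
Suppose that $fw(x)=g(y)$. Then $df$ induces a continuous surjection from $T_{w(x)}M$ to the finite dimensional space $\coker dg_y$. It takes the image of $dw_x$ to a dense linear subspace, which must be the whole cokernel.
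\end{proof}

\begin{prop}\label{trans}
Let $M$ and $N$ be Hilbert manifolds.
\begin{enumerate}
\item[(a)] Every continuous map $M\to N$ is homotopic to a submersion.
\item[(b)] Let $f_0,f_1:M\to N$ be homotopic smooth maps which are transversal to a Fredholm map $g:Y\to N$. Then they are joined by a smooth homotopy, stationary near its ends, all of whose stages are transversal to $g$.
\end{enumerate}
\end{prop}

Part (a) is known \cite{BK}, but it comes out of the same formula as (b).

\begin{proof}
By (3) we may assume that $M=M_0\times H$ and that $N$ is open in $H$. For $x\in H$ put
$$Lx=(x_2,x_4,x_6,\dots),\qquad L'x=(x_1,x_3,x_5,\dots),\qquad L_s=(1-s)\,\id+sL.$$
Each $L_s$ with $0\le s\le1$ has dense image. Indeed $L_1$ is onto. For $s<1$ and every $n$, the operator $L_s$ maps the span of the first $n$ basis vectors onto itself, because it is triangular there with diagonal entries $1-s$. So $l_s=\id\times L_s:M\to M$ is a homotopy of weak submersions from the identity to $l=\id\times L$.

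Let $D\subseteq H$ be the open unit ball and put $r(m,x)=L'x/\sqrt{1+|L'x|^2}$. Since $(L,L'):H\to H\times H$ is an isomorphism,
$$(l,r):M\to M\times D$$
is a diffeomorphism.

Let $f_s:M\to N$, $0\le s\le1$, be any smooth homotopy. By compactness of $[0,1]$ and (1), there is a smooth function $\varepsilon:M\to(0,\infty)$ with $f_s(p)+\varepsilon(p)D\subseteq N$ for all $p$ and $s$. Define
$$\tilde f_s(p)=f_s(l(p))+s(1-s)\,\varepsilon(l(p))\,r(p).$$
This is a homotopy from $f_0l$ to $f_1l$. For $0<s<1$ the map $\tilde f_s$ is a submersion: in the coordinates $(l,r)$ its derivative in the direction of $D$ is a positive multiple of the identity.

For (a), make the given map $f$ smooth and take $f_s=f$. Then $\tilde f_{1/2}\simeq fl\simeq f$. For (b), run through $f_0l_s$, then $\tilde f_s$, then $f_1l_{1-s}$, each reparametrized to be stationary near its ends. Every stage is either a submersion or of the form $f_0l_s$ or $f_1l_s$, and the latter are transversal to $g$ by Lemma \ref{weak}.
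\end{proof}

\begin{rem}
The identity cannot be joined to $l$ through ordinary submersions, because the dimension of the kernel is constant along a path of surjective operators. This is the reason for allowing dense images.
\end{rem}

\section{Geometric Cocycles}

\subsection{Definitions}

~

We recall the objects of \cite{KT}; for finite dimensional stratifolds see \cite{K}. A {\bf regular singular Hilbert stratifold} in $M$ consists of a second countable Hausdorff space $\cS$, a sheaf of continuous functions on $\cS$, called smooth, and a proper smooth map $g:\cS\to M$. The following conditions are imposed.
\begin{itemize}
\item Smooth bump functions exist, and smooth functions are closed under composition with smooth functions on $\R^n$.
\item $\cS$ is the disjoint union of {\bf strata} $\cS^r$, $r\in\Z$. Each $\cS^r$ is a Hilbert manifold on which $g$ is Fredholm of index $r$, and $\bigcup_{j\le r}\cS^j$ is closed.
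\item At $x\in\cS^r$, restriction is a bijection from smooth germs on $\cS$ to smooth germs on $\cS^r$.
\item Each $x\in\cS^r$ has a neighbourhood $B\times F$ on which $g$ factors through the projection to $B$. Here $B$ is a neighbourhood of $x$ in $\cS^r$, and $F$ is a finite dimensional stratifold whose $0$-stratum is a point.
\end{itemize}
It is a {\bf geometric $k$-cocycle} if $\cS^r$ is empty for $r>-k$ and for $r=-k-1$, and the determinant line bundle of $g$ on the top stratum $\cS^{-k}$ is oriented.

The corresponding object with boundary will be called a {\bf geometric $k$-cochain}. It is a proper map $g:T\to M$ together with a closed subset $\partial T$ and a collar $\partial T\times[0,\epsilon)$, such that $g$ is constant along the collar lines. On $T\setminus\partial T$ it satisfies the conditions for a $k$-cocycle apart from properness, its restriction $\partial g$ to $\partial T$ is a $(k+1)$-cocycle, and the collar respects these structures. Cochains are glued along boundary components by means of the collars. Two $k$-cocycles are cobordant if their difference is the boundary of a $(k-1)$-cochain. The cobordism classes form the group $SH^k(M)$ under disjoint union.

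Omitting orientations gives $SH^k(M;\Z/2)$. All arguments below are written for the oriented case. They apply to the other case if one drops the signs and counts modulo 2.

\begin{rem}
This fixes our reading of some points in \cite{KT}. Degree $k$ means top index $-k$, tangent spaces are the usual ones of the strata, and a cobordism is proper as a whole. In the mod 2 theory the stratum of codimension one is still required to be empty, as in \cite{K}. Otherwise every cocycle would bound its product with the cone on a point.
\end{rem}

\subsection{Orientations and elementary constructions}\label{constructions}

~

The disjoint union of all strata of a cochain $g$, including those of its boundary, is a Hilbert manifold on which $g$ is Fredholm. Transversality to $g$ always refers to this Fredholm map.

Let $g$ be a Fredholm map of index $-k$ and let $P\to M$ be a transversal map from an oriented $p$-manifold. The fibre product $Z(g,P)$ is a manifold of dimension $p-k$. By the exact sequence
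$$0\to\ker dg\to TZ(g,P)\to TP\to\coker dg\to0,$$
an orientation of $g$ amounts to a coherent rule for orienting the manifolds $Z(g,P)$. We fix the signs by requiring that, on tangent spaces,
\begin{equation}\label{sign}
Z(g,P\oplus P')=Z(g,P)\oplus P'
\end{equation}
whenever $P$ is already transversal. For $g$ of degree $k$ and $g'$ of degree $k'$ we orient pull backs, compositions, products and boundaries by
\begin{equation}\label{signs}
\begin{gathered}
Z(f^*g,P)=Z(g,P),\qquad Z(fg,P)=Z(g,Z(f,P)),\\
Z(g\times g',P\times P')=(-1)^{k'(p-k)}Z(g,P)\times Z(g',P'),\\
Z(\partial g,P)=(-1)^{k+1}\partial Z(g,P).
\end{gathered}
\end{equation}
Boundaries of manifolds are oriented with the outward normal first. For even $p$ the sign in the product is the sign $(-1)^{kk'}$ used in \cite{KT}. The sign in the boundary does not affect the cobordism relation.

\smallskip
{\bf Pull back.} Let $f:M\to N$ be transversal to a cocycle $g:\cS\to N$. Give $M\times_N\cS$ the functions which are locally restrictions of smooth functions on $M\times\cS$, and let $f^*g$ be its projection to $M$. This map is proper. Over a chart $B\times F$ the fibre product is $(M\times_NB)\times F$. By the implicit function theorem $M\times_NB$ is a manifold, and the differential of its projection to $M$ has the same kernel and cokernel as that of $g|_B$. So $f^*g$ is a cocycle of the same degree. Cochains pull back in the same way, with their collars. If a homotopy $f_s$ is stationary near its ends and all its stages are transversal to $g$, then the pull back to $M\times[0,1]$, projected to $M$, is a cobordism between $f_0^*g$ and $f_1^*g$.

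\smallskip
{\bf Patching.} Cocycles or cochains over two open sets which agree over the intersection define one over the union. Indeed properness is local in the target, points with different images are separated in the target, and bump functions extend by zero after multiplication by a bump function of the target.

\smallskip
{\bf Half cylinders.} Let $i:M\to M\times\R$ be the inclusion at $t=0$, oriented so that the lines $\{m\}\times\R$ meet it positively. Fix a smooth nondecreasing function $\mu:\R\to\R$ with $\mu=0$ near $0$ and $\mu(t)=t$ for $|t|\ge\frac12$. If $g:\cS\to M$ is a $k$-cocycle, so is
$$g\times\mu:\cS\times\R\to M\times\R.$$
We orient it by deforming $\mu$ linearly to the identity. It then equals $\pi^*g$ over $|t|>\frac12$. Its restrictions $g_+$ to $\cS\times[0,\infty)$ and $g_-$ to $\cS\times(-\infty,0]$ are $k$-cochains, and
\begin{equation}\label{half}
\partial g_+=ig,\qquad\partial g_-=-ig.
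\end{equation}
To check the sign, note that \eqref{sign} gives $Z(g_+,\R\times P)=(-1)^k[0,\infty)\times Z(g,P)$ and $Z(ig,\R\times P)=Z(g,P)$.

\begin{lem}\label{conc}
Let $g_0$ and $g_1$ be cobordant cocycles in $M$, and let $a<b$. There is a cocycle in $M\times\R$ which equals $\pi^*g_0$ over $t<a$ and $\pi^*g_1$ over $t>b$.
\end{lem}

\begin{proof}
Compose a cobordism with $i$ and orient it so that its boundary is $ig_0-ig_1$. Glue $(g_0)_-$ and $(g_1)_+$ to it. This settles the case $a=-\frac12$, $b=\frac12$, and an affine change of $t$ gives the others.
\end{proof}

\section{Stratifold Cohomology as a Cohomology Theory}

\subsection{Homotopy invariance}

~

\begin{prop}\label{functor}
For a continuous map $f:M\to N$ and a cocycle $g$ in $N$ put $f^*[g]=[f_0^*g]$, where $f_0$ is any smooth map homotopic to $f$ and transversal to $g$. This makes $SH^k$ a contravariant homotopy functor to abelian groups.
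\end{prop}

\begin{proof}
Such an $f_0$ exists by Proposition \ref{trans}(a), and $[f_0^*g]$ does not depend on it by Proposition \ref{trans}(b). We may therefore use one submersion $f_0$ for all $g$. Pull back along a submersion preserves cobordisms and disjoint unions, so $f^*$ is a well defined homomorphism. Identities and composites of submersions are submersions, which gives functoriality.
\end{proof}

These are the induced maps of \cite{KT}. There $f^*$ is defined as $(q^*)^{-1}e^*$, where $q:E\to M$ is a tubular neighbourhood of the graph of $f$ in $M\times N$ and $e:E\to N$ is the second projection. Both are submersions, $q$ is a homotopy equivalence, and $e\simeq fq$. So our $f^*$ satisfies the same formula.

The functor $SH^k$ is {\bf additive}: it takes countable disjoint unions to products. This holds because a cocycle or cobordism over a disjoint union is the same as one over each summand, after rescaling the collars.

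\subsection{Gysin maps and products}

~

Let $f:M\to N$ be a proper oriented Fredholm map of index $r$. Composing a cocycle or cochain with $f$ preserves properness, charts and collars, and adds $r$ to the index of every stratum. So $f_![g]=[fg]$ defines the {\bf Gysin map} $f_!:SH^k(M)\to SH^{k-r}(N)$.

The product of a $k$-cocycle in $M$ and a $k'$-cocycle in $N$ has charts $(B\times B')\times(F\times F')$, and the indices add. It is therefore a $(k+k')$-cocycle in $M\times N$. Likewise the product of a cobordism and a cocycle is a cobordism. This defines the {\bf exterior product}. The {\bf cup product} is its pull back along the diagonal, and the unit is $[\id_M]$.

\subsection{The Mayer--Vietoris sequence}

~

For $\Omega$ as in Lemma \ref{slices} we identify $SH^k(\Omega)$ with $SH^k(\pi(\Omega))$ by $\pi^*$. These identifications commute with restrictions.

Let $M=U\cup V$ with $U$ and $V$ open, and put $W=U\cap V$. As in \cite{Do,KT} consider
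$$U'=\bigl(U\times(-\infty,-1)\bigr)\cup(W\times\R),\qquad V'=(W\times\R)\cup\bigl(V\times(1,\infty)\bigr),$$
and $M'=U'\cup V'$. The part of $M'$ with $|t|\le1$ is $W\times[-1,1]$. This set is therefore closed in $M'$, and $i:W\to M'$ is proper. The {\bf coboundary operator} is
$$d=i_!:SH^k(W)\to SH^{k+1}(M')=SH^{k+1}(M).$$

\begin{prop}\label{MV}
The sequence
$$\cdots\to SH^{k-1}(W)\xrightarrow{d}SH^k(M)\to SH^k(U)\oplus SH^k(V)\to SH^k(W)\xrightarrow{d}\cdots$$
is exact, where the map to $SH^k(W)$ is $(a,b)\mapsto a|_W-b|_W$.
\end{prop}

\begin{proof}
\emph{At $SH^k(U)\oplus SH^k(V)$.} The composite is clearly zero. Let $g_0$ in $U$ and $g_1$ in $V$ be cocycles which are cobordant over $W$. Lemma \ref{conc} gives a cocycle in $W\times\R$ which equals $\pi^*g_0$ over $t<-1$ and $\pi^*g_1$ over $t>1$. Patch it with $\pi^*g_0$ over $U\times(-\infty,-1)$ and with $\pi^*g_1$ over $V\times(1,\infty)$. The resulting class in $SH^k(M')$ restricts to $[g_0]$ and $[g_1]$.

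\emph{At $SH^k(W)$.} Let $g$ be a cocycle in $U$ and restrict $g_-$ from $U\times\R$ to $U'$. The image lies in $M'\cap\{t\le0\}$, which is closed in $M'$ and contained in $U'$. So we have a cochain in $M'$, and its boundary is $-i(g|_W)$. Hence $d[g|_W]=0$. For a cocycle in $V$ use $g_+$.

Conversely, let $h$ be a cocycle in $W$ with $ih=\partial G$ for a cochain $G$ in $M'$. Over $U\times(-\infty,-1)$ and over $V\times(1,\infty)$ the cochain $G$ has no boundary, so it defines classes $a\in SH^k(U)$ and $b\in SH^k(V)$. Restrict $G$ to $W\times\R$ and glue $h_-$ to it. This gives a cocycle in $W\times\R$. Its class in $SH^k(W)$ is $a|_W+[h]$ when computed over $t<-1$, and $b|_W$ when computed over $t>1$. Thus $[h]=b|_W-a|_W$.

\emph{At $SH^k(M)$.} A cocycle $ih$ is empty over $U\times(-\infty,-1)$ and over $V\times(1,\infty)$, so the composite is zero. Conversely, let $g$ be a cocycle in $M$ which bounds over $U$ and over $V$. By Lemma \ref{conc} and patching, there is a cocycle $z$ in
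$$M''=\bigl(U\times(-\infty,0)\bigr)\cup\bigl(M\times(-\tfrac12,\tfrac12)\bigr)\cup\bigl(V\times(0,\infty)\bigr)$$
which equals $\pi^*g$ over $|t|<\frac12$ and is empty over $|t|>1$. The first property shows that $[z]=[g]$ in $SH^k(M'')=SH^k(M)$. Hence the restriction of $z$ to $M'\subseteq M''$ also represents $[g]$. By the second property this restriction has the form
$$(h,\tau):\cS\to W\times[-1,1].$$
Then $h:\cS\to W$ is proper. As $\pi$ is an oriented Fredholm map of index $1$, the map $h$ is a $(k-1)$-cocycle. Choose a smooth $\rho:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. The map
$$\cS\times[0,1]\to M',\qquad(x,s)\mapsto(h(x),\rho(s)\tau(x)),$$
is proper, because $h$ is proper and $W\times[-1,1]$ is closed in $M'$. It is a cobordism between $\pm ih$ and $(h,\tau)$. So $[g]=\pm d[h]$.
\end{proof}

This proves Theorem \ref{thm1} except for the naturality of $d$. That property is not used below and will follow from Theorem \ref{thm2}.

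\section{Comparison with Singular Cohomology}

We compute singular homology from the complex $C_*(M)$ of continuous cubes $[0,1]^q\to M$ modulo degenerate cubes, as in \cite{Ma}. The coboundary is $\delta c=c\partial$. By the Eilenberg--Zilber theorem the product of cubes gives a chain homotopy equivalence $C_*(M)\otimes C_*(N)\to C_*(M\times N)$. Under it the exterior product of the classes of $c$ and $c'$ corresponds to the class of $\sigma\otimes\sigma'\mapsto c(\sigma)c'(\sigma')$.

\subsection{Transversal cubes}

~

Let $g:Y\to M$ be a Fredholm map, not necessarily proper. A cube is {\bf transversal} to $g$ if it is smooth and its restriction to every open face, including the interior, is transversal to $g$. Such cubes span a subcomplex $C^g_*(M)\subseteq C_*(M)$.

\begin{lem}\label{cubes}
The inclusion $C_*^g(M)\to C_*(M)$ is a chain homotopy equivalence.
\end{lem}

\begin{proof}
Both complexes are free, so it suffices to show that the quotient is acyclic. Let $c$ be a chain with $\partial c\in C_*^g(M)$. We may assume that $M$ is open in $H$. The Bernstein polynomials of a cube $\sigma$,
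$$\beta_n\sigma(x)=\sum_{j\in\{0,\dots,n\}^q}\sigma(j/n)\prod_{\nu=1}^q\binom{n}{j_\nu}x_\nu^{j_\nu}(1-x_\nu)^{n-j_\nu},$$
converge uniformly to $\sigma$. The operator $\beta_n$ commutes with passage to faces and preserves degeneracy. For $v\in H$ put
$$\hat\sigma=\beta_n\sigma+v,\qquad\Pi\sigma(s,x)=(1-s)\sigma(x)+s\hat\sigma(x),$$
where $+v$ means translation by $v$. Fix a large $n$. For all small $v$ these cubes lie in $M$ whenever $\sigma$ is a cube of $c$ or one of its faces, and
$$c=\hat c-\Pi\partial c-\partial\Pi c.$$
It remains to choose $v$ so that $\hat c$ and $\Pi\partial c$ lie in $C_*^g(M)$.

Let $X$ be an open face. The cube $\hat\sigma$ is transversal to $g$ on $X$ exactly when $v$ is a regular value of
$$Y\times X\to H,\qquad(y,x)\mapsto g(y)-\beta_n\sigma(x).$$
If $\sigma$ is transversal, then $\Pi\sigma$ is smooth and is transversal on $\{0\}\times X$. On $\{1\}\times X$ it equals $\hat\sigma$. On $(0,1)\times X$ it is transversal exactly when $v$ is a regular value of
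$$\Theta:Y\times(0,1)\times X\to H,\qquad\Theta(y,s,x)=\frac{g(y)-(1-s)\sigma(x)}{s}-\beta_n\sigma(x),$$
because $g(y)-\Pi\sigma(s,x)=s(\Theta(y,s,x)-v)$. Only finitely many such maps occur and all are Fredholm. By Sard--Smale they have arbitrarily small common regular values.
\end{proof}

So we may compute $H^*(M;\Z)$ from $\Hom(C_*^g(M),\Z)$. By taking disjoint unions we can demand transversality to finitely many maps at once. The resulting identifications are compatible, since all of them are induced by inclusions.

\subsection{The intersection cochain}

~

Let $g:T\to M$ be a geometric $k$-cochain and $\sigma$ a cube transversal to it. The fibre product $Z(g,\sigma)$ is compact, since $g$ is proper. An open face of dimension $j$ and a stratum of index $r$ contribute to it a manifold of dimension $j+r$, which is empty if $j+r<0$.

If $\sigma$ is a $k$-cube, only its interior and the top stratum contribute. So $Z(g,\sigma)$ is a finite set of signed points, and we let $I_g(\sigma)$ be the sum of the signs. For degenerate $\sigma$ this finite set is a union of segments, hence empty. We obtain the {\bf intersection cochain} $I_g\in\Hom(C_k^g(M),\Z)$. For $k<0$ it is zero.

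\begin{lem}\label{stokes}
$\delta I_g=I_{\partial g}$.
\end{lem}

\begin{proof}
Let $\sigma$ be a transversal $(k+1)$-cube. As $T\setminus\partial T$ has no stratum of index $-k-1$, the cube meets only the top strata of $T\setminus\partial T$ and of $\partial T$. So $Z(g,\sigma)$ is a compact oriented $1$-manifold. Its boundary consists of the points counted by $I_g(\partial\sigma)$ and those counted by $I_{\partial g}(\sigma)$. By \eqref{sign} the former acquire the factor $(-1)^k$, which comes from moving the outward normal past a $k$-dimensional face. By \eqref{signs} the latter acquire the factor $(-1)^{k+1}$. The signed number of boundary points is zero.
\end{proof}

Thus $I_g$ is a cocycle when $g$ is one, and its class depends only on the cobordism class of $g$. We get a homomorphism
$$\Psi:SH^k(M)\to H^k(M;\Z),\qquad\Psi[g]=[I_g].$$

\begin{prop}\label{compatible}
$\Psi$ is natural, preserves units, exterior products and cup products, and commutes with $d$.
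\end{prop}

\begin{proof}
Let $f$ be transversal to $g$. If a cube $\sigma$ is transversal to $f^*g$, then $f\sigma$ is transversal to $g$ and $Z(f^*g,\sigma)=Z(g,f\sigma)$. By Proposition \ref{functor} this proves naturality for all continuous maps. Clearly $\Psi[\id_M]=1$.

Let $g$ be a $k$-cocycle in $M$ and $g'$ a $k'$-cocycle in $N$. A product of transversal cubes is transversal to $g\times g'$. So the product of cubes restricts to a map
$$C_*^g(M)\otimes C_*^{g'}(N)\to C_*^{g\times g'}(M\times N),$$
which is a chain homotopy equivalence by Lemma \ref{cubes}. Let $\dim\sigma+\dim\sigma'=k+k'$. If $\dim\sigma=k$, then \eqref{signs} gives $I_{g\times g'}(\sigma\times\sigma')=I_g(\sigma)I_{g'}(\sigma')$. Otherwise one of the two cubes has too small a dimension to meet its cocycle, and the count is zero. So $\Psi$ preserves exterior products and, by naturality, cup products.

Finally let $h$ be a cocycle in $W$. The projection maps the triad $(M';U',V')$ to $(M;U,V)$. It is therefore enough to show that the singular coboundary operator of $(M';U',V')$ takes $\Psi[\pi^*h]$ to $\Psi[ih]$. That operator is computed as follows: write a cocycle on $U'\cap V'=W\times\R$ as a difference $a-b$ of cochains on $U'$ and $V'$, and take the class of a cocycle on $M'$ which restricts to $\delta a$ and $\delta b$. By Lemma \ref{cubes}, applied to each of these four open sets, we may use only cubes transversal to $h\times\mu$ and $ih$.

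The cocycles $\pi^*h$ and $h\times\mu$ have the same class, since they agree over $W\times(1,\infty)$. The half cylinder $h_+$ is proper over $U'$, because $W\times[0,\infty)$ is closed in $U'$. Likewise $h_-$ is proper over $V'$. Put $a=I_{h_+}$ and $b=-I_{h_-}$. Then $a-b=I_{h\times\mu}$ on $W\times\R$. By Lemma \ref{stokes} and \eqref{half}, both $\delta a$ and $\delta b$ are restrictions of $I_{ih}$.
\end{proof}

\subsection{The isomorphism}

~

\begin{lem}\label{convex}
$\Psi$ is an isomorphism for every nonempty convex open set $M\subseteq H$.
\end{lem}

\begin{proof}
Let $g$ be a $k$-cocycle. By Sard--Smale some $y\in M$ is a regular value of $g$ on all strata. The constant map $M\to M$ with value $y$ is transversal to $g$ and homotopic to the identity. So $g$ is cobordant to the projection $F\times M\to M$, where $F=g^{-1}(y)$. Here $F$ is a compact regular stratifold of dimension $-k$, with oriented top stratum and no stratum of codimension one.

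If $k>0$, then $F$ is empty. If $k<0$, let $CF$ be the cone on $F$, on which smooth functions are constant near the vertex \cite{K}. It is a compact regular stratifold with boundary $F$, and its vertex has codimension $1-k\ge2$. So $CF\times M\to M$ is a null cobordism. Thus $SH^k(M)=0$ for $k\ne0$.

If $k=0$, then $F$ is a finite set of signed points. So $SH^0(M)$ is generated by $[\id_M]$, which $\Psi$ sends to $1$. In the mod 2 theory the cylinder shows in addition that $2[\id_M]=0$. In both cases $\Psi$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Call a Hilbert manifold {\bf good} if $\Psi$ is an isomorphism for it in all degrees. This property is preserved by homotopy equivalences and by countable disjoint unions. If open sets $U$, $V$ and $U\cap V$ are good, then so is $U\cup V$, by Propositions \ref{MV} and \ref{compatible} and the five lemma.

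A union of $n$ convex open subsets of $H$ is good. This follows from Lemma \ref{convex} by induction, since the last set meets the union of the others in a union of at most $n-1$ convex open sets.

Now let $M$ be any Hilbert manifold, regarded as an open subset of $H$. Write it as a countable union of open balls, and let $M_n$ be the union of the first $n$. Consider the telescope and its pieces
$$T=\bigcup_{n\ge1}M_n\times(n,\infty),\qquad T_j=T\cap\bigl(M\times(j-1,j+1)\bigr)\quad(j\ge1).$$
By Lemma \ref{slices} we have $T\simeq M$ and $T_j\simeq T_j\cap T_{j+1}\simeq M_j$. Let $U$ be the union of the $T_j$ with $j$ odd and $V$ the union of those with $j$ even. Then $U$, $V$ and $U\cap V$ are disjoint unions of good manifolds. Hence $T$ is good, and so is $M$.

Together with Proposition \ref{compatible} this proves Theorem \ref{thm2}. The natural isomorphism $\Psi$ identifies $d$ with the singular coboundary operator, which is natural. So $d$ is natural, and the proof of Theorem \ref{thm1} is complete.
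\end{proof}

\end{document}
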